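\documentclass[12pt]{amsart}
\usepackage{a4wide,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\title[Periodic delta-potentials by reflection]
{The Bethe ansatz for periodic delta-potentials by reflection in the walls}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We give a short, elementary proof of the theorem of Emsiz, Opdam and Stokman
which determines the joint eigenfunctions of the periodic repulsive delta
Bose-gas for an arbitrary root system. The Bethe ansatz equations, the reality
of the momenta and the Pauli principle are all read off from the reflection
principle at the walls of one alcove. No Hecke algebra, master function or
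formula for the eigenfunctions at a singular spectral parameter is needed.
\end{abstract}
\maketitle

\section{Introduction}\label{sect1}

Gutkin and Sutherland \cite{GS} attached to each affine root system an
integrable Schr\"odinger operator whose potential is concentrated on the root
hyperplanes. In type $A$ this is the gas of bosons on a circle with contact
interaction, which Lieb and Liniger \cite{LL} solved by the Bethe ansatz.
Yang and Yang \cite{YY} identified the solutions of its Bethe ansatz equations
with the minima of strictly convex master functions. Izergin and Korepin
\cite{IK} used this convexity to prove that two bosons never have the same
momentum, a fact known as the Pauli principle.

For general root systems the bosonic spectral problem was solved by Emsiz,
Opdam and Stokman \cite[Thm.~2.6]{EOS}: the joint spectrum is simple, and it
consists of the orbits of the regular, purely imaginary solutions of the Bethe
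ansatz equations. The hard part is to exclude singular spectral parameters,
for which an eigenfunction could be a sum of plane waves with
\emph{polynomial} coefficients. In \cite{EOS} the problem is first transferred
to a representation of a degenerate double affine Hecke algebra by Gutkin's
\cite{G} integral-reflection operators. The candidate eigenfunction is then
obtained as a limit from regular parameters, the two leading homogeneous parts
of its coefficients are computed, and the obstruction to periodicity is matched
with the Hessian of the master function.

We are not aware of a later simplification of this proof. The algebraic method
was extended to particles with spin in \cite{EOS2}. Emsiz \cite{E} proved that
the Bethe functions are complete in $L^2$. This also excludes singular
parameters, but it rests on the analysis of the master function in \cite{EOS}
and on perturbation theory for self-adjoint operators. For the further questions
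of orthogonality and norms see \cite{DE} and \cite{D}.

In this paper we prove the full theorem using only calculus, linear algebra and
textbook facts on root systems. The polynomial coefficients are never computed.
Each wall of the fundamental alcove relates them in pairs, and from these
relations we obtain linear functionals that are nonnegative on the inward
normal of every wall. Because the alcove is bounded, such a functional is zero.
One application of this observation shows that the spectral parameter is purely
imaginary. A second shows that the coefficients are constant, after which only
the classical Bethe ansatz computation remains.

The paper is arranged as follows. Section \ref{sect2} contains the statement
of the theorem and credits the known ingredients of the proof. The relations at
the walls are derived in Section \ref{sect3}. In Section \ref{sect4} we show
that the spectral parameter is purely imaginary and find all solutions with
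constant coefficients. In Section \ref{sect5} we show that there are no others.


\section{The boundary value problem}\label{sect2}

In this section we fix the notation, which is essentially that of \cite{EOS},
and state the theorem.

Let $V$ be a Euclidean space and $\Sigma_0$ a reduced, irreducible,
crystallographic root system spanning $V^*$. It has Weyl group $W_0$ and
co-roots $\alpha^\vee\in V$. Choose a basis $I_0$, with positive roots
$\Sigma_0^+$ and highest root $\varphi$. For $\mu$ in the complexification
$V_{\mathbb C}^*$ we abbreviate
\[
\mu_\alpha=\mu(\alpha^\vee),\qquad \alpha\in\Sigma_0.
\]
We call $\mu$ regular if all $\mu_\alpha$ are nonzero (equivalently, if its
stabilizer in $W_0$ is trivial), and singular otherwise.

An affine root $a\in\Sigma=\Sigma_0+\mathbb Z$ is a function $a=Da+a(0)$ on $V$
with gradient $Da\in\Sigma_0$. The reflections $s_a(v)=v-a(v)Da^\vee$ in the
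hyperplanes $V_a=a^{-1}(0)$ generate the affine Weyl group $W$, which acts on
functions by $(wf)(v)=f(w^{-1}v)$. A vector lying on exactly one of these
hyperplanes is called sub-regular, and the components of the complement of
their union are called alcoves. Put $I=I_0\cup\{a_0\}$ with $a_0=1-\varphi$.
The alcoves are the images under $W$ of the open simplex
\[
C_+=\{v\in V \mid a(v)>0\ \ \forall\,a\in I\},
\]
whose closure meets each $W$-orbit exactly once.

We use three more standard facts, see \cite[Ch.~VI, \S1]{B}. The reflections
$s_\alpha$ ($\alpha\in I_0$) generate $W_0$, and such an $s_\alpha$ permutes
$\Sigma_0^+\setminus\{\alpha\}$. Next,
\begin{equation}\label{highest}
\alpha(\varphi^\vee)\in\{0,1\}\qquad
\forall\,\alpha\in\Sigma_0^+\setminus\{\varphi\}.
\end{equation}
Finally, all coordinates of $\varphi$ in the basis $I_0$ are strictly positive.
So the inward normals $Da^\vee$ ($a\in I$) of $C_+$, which span $V$, satisfy a
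linear relation with strictly positive coefficients. Hence for $\xi\in V^*$,
\begin{equation}\label{bounded}
\xi(Da^\vee)\geq 0\quad\forall\,a\in I\qquad\Longrightarrow\qquad \xi=0.
\end{equation}

Fix coupling constants $k_\alpha>0$ ($\alpha\in\Sigma_0$) with
$k_{w\alpha}=k_\alpha$ for $w\in W_0$, and set $k_a=k_{Da}$ for $a\in\Sigma$.
Write $\partial_v$ for the derivative along $v\in V$. An element $p$ of the
symmetric algebra $S(V)$ defines both a polynomial function on
$V_{\mathbb C}^*$ and a differential operator $p(\partial)$ on $V$.

\begin{defi}\label{BVP}
For $\lambda\in V_{\mathbb C}^*$, the space $\textup{BVP}_k(\lambda)$ consists
of the continuous functions $f:V\to\mathbb C$ with the following properties.\\
{\bf (i)} The restriction of $f$ to any alcove $C$ extends to a $C^1$-function
near $\overline C$.\\
{\bf (ii)} For $a\in\Sigma$ and sub-regular $v\in V_a$,
\begin{equation}\label{jump}
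(\partial_{Da^\vee}f)(v+0Da^\vee)-(\partial_{Da^\vee}f)(v-0Da^\vee)=2k_af(v).
\end{equation}
{\bf (iii)} On each alcove, in the sense of distributions,
\begin{equation}\label{system}
p(\partial)f=p(\lambda)f\qquad\forall\,p\in S(V)^{W_0}.
\end{equation}
\end{defi}

Condition \eqref{jump} is the same for $a$ and $-a$, so this agrees with
\cite[Def.~2.3]{EOS}. The periodic bosonic eigenfunctions form the subspace
$\textup{BVP}_k(\lambda)^W$ of $W$-invariants. For regular $\lambda$ put
\begin{equation}\label{psi}
\psi_\lambda^k=\frac{1}{\#W_0}\sum_{w\in W_0}\widetilde c_k(w\lambda)e^{w\lambda},
\qquad
\widetilde c_k(\mu)=\prod_{\alpha\in\Sigma_0^+}
\frac{\mu_\alpha+k_\alpha}{\mu_\alpha}.
\end{equation}

\begin{thm}[{\cite[Thm.~2.6]{EOS}}]\label{main}
For every $\lambda\in V_{\mathbb C}^*$ we have
$\dim\textup{BVP}_k(\lambda)^W\leq 1$. Equality holds precisely when $\lambda$
lies in $iV^*$, is regular, and satisfies the Bethe ansatz equations
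\begin{equation}\label{BAE}
e^{\mu_\varphi}=\prod_{\alpha\in\Sigma_0^+}
\left(\frac{\mu_\alpha-k_\alpha}{\mu_\alpha+k_\alpha}\right)^{\alpha(\varphi^\vee)}
\qquad\forall\,\mu\in W_0\lambda.
\end{equation}
In that case the space is spanned by the $W$-invariant function
$\phi_\lambda^k$ that coincides with $\psi_\lambda^k$ on $\overline{C_+}$, and
$\phi_\lambda^k(0)=1$.
\end{thm}

Several ingredients of the proof are known, and we reprove them to keep it
self-contained. Lemma \ref{exppol} is the easy part of a theorem of Steinberg
\cite{S}. Lemma \ref{reflect} is the classical reflection principle for a Robin
boundary condition, see \cite{DL} and the introduction of \cite{F}.
Proposition \ref{reduction} is equivalent to \cite[Thm.~6.3(ii)]{EOS}, see
Remark \ref{Qremark}. Proposition \ref{plane} is the usual coordinate Bethe
ansatz \cite{LL}, \cite{Ga}, \cite{HO}, and the normalization in it is a
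degenerate form of an identity of Macdonald \cite{M}.

Comparing absolute values to prove that the momenta are real is also a standard
device. In \cite[Sect.~8]{EOS} it is applied to the Bethe ansatz equations,
while Lemma \ref{imaginary} applies it to one wall at a time. The idea of
looking at the two leading homogeneous parts of the coefficients is taken from
\cite{EOS}. What we believe to be new is the proof of Proposition
\ref{constant}, which replaces the explicit computations of
\cite[Sects.~7 and 11]{EOS}.


\section{Reflection in the walls of the alcove}\label{sect3}

In this section we turn the boundary value problem into a finite system of
relations between polynomials. We fix $\lambda\in V_{\mathbb C}^*$ from now on.

\begin{lem}\label{exppol}
Every distribution solution $f$ of \eqref{system} on $C_+$ is the restriction
of a function
\begin{equation}\label{expansion}
F=\sum_{\mu\in W_0\lambda}P_\mu e^\mu
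\end{equation}
with complex polynomials $P_\mu$ on $V$.
\end{lem}
\begin{proof}
For $v\in V$ the polynomial $\prod_{w\in W_0}(t-wv)$ has coefficients in
$S(V)^{W_0}$ and vanishes at $t=v$. By \eqref{system} the operator
$\prod_{w\in W_0}(\partial_v-\lambda(wv))$ therefore annihilates $f$, and with
it the span $M$ of $f$ and all its derivatives. Letting $v$ run through a basis
of $V$ we see that $M$ is finite-dimensional. So $M$ is the sum of the joint
generalized eigenspaces $M_\mu$ ($\mu\in V_{\mathbb C}^*$) of the commuting
operators $\partial_v$. For $g\in M_\mu$ all derivatives of $e^{-\mu}g$ of high
order vanish, so $e^{-\mu}g$ is a polynomial on $C_+$. If $M_\mu\neq 0$ then
$\prod_{w}(\mu(v)-\lambda(wv))=0$ for all $v\in V$. One of the factors then
vanishes identically, that is, $\mu\in W_0\lambda$.
\end{proof}

\begin{lem}\label{reflect}
Let $a\in I$ and let $F$ be an analytic eigenfunction of the Laplacian $\Delta$
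on $V$. Then $\partial_{Da^\vee}F=k_aF$ on $V_a$ if and only if
\begin{equation}\label{reflection}
(\partial_{Da^\vee}-k_a)F=(\partial_{Da^\vee}+k_a)(s_aF)\qquad\text{on }V.
\end{equation}
\end{lem}
\begin{proof}
Put $G=(\partial_{Da^\vee}-k_a)F$. Equation \eqref{reflection} says that
$G=-s_aG$, which implies $G=0$ on $V_a$. Conversely, suppose that $G=0$ on
$V_a$. Write $\Delta=\partial_u^2+\Delta'$, with $u$ a unit normal to $V_a$ and
$\Delta'$ the Laplacian along $V_a$. If $c$ is the eigenvalue of $F$, then
$\partial_u^{2r}G=(c-\Delta')^rG$ vanishes on $V_a$ for all $r\geq 0$. Since $G$
is analytic, it is odd with respect to $V_a$.
\end{proof}

Let $R_k(\lambda)$ be the space of functions \eqref{expansion} that satisfy
\eqref{system} on $V$ and \eqref{reflection} for all $a\in I$.

\begin{prop}\label{reduction}
Sending $F$ to the $W$-invariant function $f$ with $f=F$ on $\overline{C_+}$
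defines an isomorphism
$R_k(\lambda)\overset{\sim}{\longrightarrow}\textup{BVP}_k(\lambda)^W$.
\end{prop}
\begin{proof}
Let $F$ be any solution of \eqref{system} of the form \eqref{expansion}. The
associated $f$ equals $wF$ on $w\overline{C_+}$ ($w\in W$), so it is continuous
and satisfies {\bf (i)} and {\bf (iii)} of Definition \ref{BVP}. By
Lemma \ref{exppol} and analyticity, every element of
$\textup{BVP}_k(\lambda)^W$ comes from exactly one such $F$.

It remains to see when $f$ satisfies \eqref{jump}. By $W$-invariance it suffices
to consider sub-regular $v\in V_a\cap\overline{C_+}$ with $a\in I$. The function
$t\mapsto f(v+tDa^\vee)$ is even, and equals $F(v+tDa^\vee)$ for small $t\geq0$.
Hence \eqref{jump} reads $\partial_{Da^\vee}F(v)=k_aF(v)$. These $v$ fill a
nonempty open subset of $V_a$, so by analyticity it makes no difference to
require this on all of $V_a$. Now apply Lemma \ref{reflect}, noting that
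$\Delta$ is one of the operators in \eqref{system}.
\end{proof}

We now write \eqref{reflection} in terms of the $P_\mu$. Whenever a wall
$a\in I$ is under consideration, we abbreviate
\begin{equation}\label{abbr}
\alpha=Da,\qquad s=s_\alpha\in W_0,\qquad \partial=\partial_{\alpha^\vee},
\qquad m=a(0)\in\{0,1\}.
\end{equation}
Then $(s_aF)(v)=(sF)(v+m\alpha^\vee)$ and $sF=\sum_\mu(sP_{s\mu})e^\mu$.
Distinct exponentials are linearly independent over the polynomials, so
\eqref{reflection} is equivalent to the \emph{wall relations}
\begin{equation}\label{wall}
\bigl((\mu_\alpha-k_\alpha+\partial)P_\mu\bigr)(v)=
e^{m\mu_\alpha}\bigl((\mu_\alpha+k_\alpha+\partial)\,sP_{s\mu}\bigr)(v+m\alpha^\vee)
\qquad(\mu\in W_0\lambda,\ v\in V).
\end{equation}

\begin{rema}\label{Qremark}
Gutkin's operators are
$(Q_{k,a}F)(v)=F(s_av)+k_a\int_0^{a(v)}F(v-tDa^\vee)\,dt$. The function
$F-Q_{k,a}F$ vanishes on $V_a$, and its derivative along $Da^\vee$ is the
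difference of the two sides of \eqref{reflection}. So \eqref{reflection} means
$Q_{k,a}F=F$, and $R_k(\lambda)$ is the space $E(\lambda)_{Q_k}^W$ of
\cite{EOS}. Our argument thus also gives the second form
\cite[Thm.~3.5]{EOS} of the theorem.
\end{rema}


\section{The Bethe ansatz equations}\label{sect4}

In this section we show that $R_k(\lambda)\neq 0$ forces $\lambda$ to be purely
imaginary, and we solve the wall relations for constant $P_\mu$.

Give the complex polynomials on $V$ the Hermitian inner product
$(P,Q)=\int_{\|v\|\leq 1}P\overline{Q}\,dv$, for which $W_0$ acts unitarily.
For nonzero $F\in R_k(\lambda)$, let $d$ be the largest of the degrees of the
$P_\mu$, and let $h_\mu$ be the homogeneous part of $P_\mu$ of degree $d$. Some
of the $h_\mu$ may vanish, but not all. The part of \eqref{wall} of degree $d$ is
\begin{equation}\label{top}
(\mu_\alpha-k_\alpha)\,h_\mu=e^{m\mu_\alpha}(\mu_\alpha+k_\alpha)\,sh_{s\mu}.
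\end{equation}

\begin{lem}\label{imaginary}
If $R_k(\lambda)\neq 0$ then $\lambda\in iV^*$.
\end{lem}
\begin{proof}
Take a nonzero $F\in R_k(\lambda)$ and choose $\mu\in W_0\lambda$ with
$\|h_\mu\|$ maximal. If $\operatorname{Re}\mu_\alpha<0$ for some $a\in I$, then
$|\mu_\alpha-k_\alpha|>|e^{m\mu_\alpha}(\mu_\alpha+k_\alpha)|$, so the left side
of \eqref{top} has larger norm than the right side. Hence
$\operatorname{Re}\mu(Da^\vee)\geq0$ for all $a\in I$, and
$\operatorname{Re}\mu=0$ by \eqref{bounded}.
\end{proof}

\begin{prop}\label{plane}
Let $\lambda\in iV^*$. A nonzero function
$F=\sum_{\mu\in W_0\lambda}c_\mu e^\mu$ with $c_\mu\in\mathbb C$ belongs to
$R_k(\lambda)$ if and only if $\lambda$ is a regular solution of \eqref{BAE} and
$F$ is a multiple of $\psi_\lambda^k$. Moreover, $\psi_\lambda^k(0)=1$ for
regular $\lambda$.
\end{prop}
\begin{proof}
Such an $F$ satisfies \eqref{system}, and the wall relations become
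\begin{equation}\label{scalar}
(\mu_\alpha-k_\alpha)c_\mu=e^{m\mu_\alpha}(\mu_\alpha+k_\alpha)c_{s\mu}.
\end{equation}
The polynomial $b(\mu)=\prod_{\beta\in\Sigma_0^+}(\mu_\beta-k_\beta)$ has no
zeros on $iV^*$. For $a\in I_0$ we have $m=0$ and
$b(s\mu)/b(\mu)=-(\mu_\alpha+k_\alpha)/(\mu_\alpha-k_\alpha)$, so
\eqref{scalar} says that $b(s\mu)c_{s\mu}=-b(\mu)c_\mu$. The relations for
$a\in I_0$ are thus together equivalent to
\begin{equation}\label{alternating}
b(w\lambda)c_{w\lambda}=\det(w)\,b(\lambda)c_\lambda\qquad\forall\,w\in W_0.
\end{equation}
If $\lambda$ is singular it is fixed by a reflection, and \eqref{alternating}
forces $F=0$. If $\lambda$ is regular, \eqref{alternating} determines $F$ up to
a scalar. It is solved by $c_\mu=\widetilde c_k(\mu)\neq0$, because
$b(\mu)\widetilde c_k(\mu)=
\prod_{\beta\in\Sigma_0^+}(\mu_\beta^2-k_\beta^2)/\mu_\beta$
is $W_0$-alternating.

For $a=a_0$ we have $\alpha=-\varphi$ and $m=1$, so the remaining relations
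\eqref{scalar} are
\begin{equation}\label{affine}
e^{\mu_\varphi}=\frac{\mu_\varphi-k_\varphi}{\mu_\varphi+k_\varphi}\cdot
\frac{\widetilde c_k(s_\varphi\mu)}{\widetilde c_k(\mu)}
\qquad\forall\,\mu\in W_0\lambda.
\end{equation}
By \eqref{highest} the set $N=\{\beta\in\Sigma_0\mid\beta(\varphi^\vee)>0\}$
consists of positive roots, and $s_\varphi$ fixes all other positive roots.
Since $s_\varphi N=-N$, the last quotient in \eqref{affine} equals
$\prod_{\beta\in N}(\mu_\beta-k_\beta)/(\mu_\beta+k_\beta)$. By \eqref{highest}
and $\varphi(\varphi^\vee)=2$, equation \eqref{affine} is therefore \eqref{BAE}.

Finally, put $\pi(\lambda)=\prod_{\beta\in\Sigma_0^+}\lambda_\beta$. Then
\[
\pi(\lambda)\psi_\lambda^k(0)=\frac{1}{\#W_0}\sum_{w\in W_0}\det(w)
\prod_{\beta\in\Sigma_0^+}\bigl((w\lambda)_\beta+k_\beta\bigr).
\]
The right side is an alternating polynomial in $\lambda$, hence divisible by
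$\pi$. Its leading homogeneous part is $\pi$, so it equals $\pi$.
\end{proof}


\section{The Pauli principle}\label{sect5}

In this section we rule out nonconstant coefficients. By Proposition
\ref{plane}, this excludes the singular spectral parameters.

\begin{prop}\label{constant}
For every $F\in R_k(\lambda)$ the polynomials $P_\mu$ in \eqref{expansion} are
constant.
\end{prop}
\begin{proof}
Let $F\neq0$, so that $\lambda\in iV^*$ by Lemma \ref{imaginary}. Let $d$ and
$h_\mu$ be as in Section \ref{sect4}, and let $g_\mu$ be the homogeneous part of
$P_\mu$ of degree $d-1$ (zero if $d=0$). Define $\xi\in V^*$ by
\[
\xi(v)=\sum_{\mu\in W_0\lambda}\operatorname{Re}\,(g_\mu,\partial_vh_\mu).
\]

Fix $a\in I$, with the notation \eqref{abbr}, and $\mu\in W_0\lambda$. Since
$\mu_\alpha$ is purely imaginary, the numbers
\[
S=e^{m\mu_\alpha}\frac{\mu_\alpha+k_\alpha}{\mu_\alpha-k_\alpha},\qquad
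\tau_{a,\mu}=m+\frac{1}{\mu_\alpha+k_\alpha}-\frac{1}{\mu_\alpha-k_\alpha}
=m+\frac{2k_\alpha}{k_\alpha^2+|\mu_\alpha|^2}
\]
satisfy $|S|=1$ and $\tau_{a,\mu}>0$. Equation \eqref{top} reads
$h_\mu=S\,sh_{s\mu}$. The part of \eqref{wall} of degree $d-1$ is
\[
(\mu_\alpha-k_\alpha)g_\mu+\partial h_\mu=
e^{m\mu_\alpha}\Bigl((\mu_\alpha+k_\alpha)
\bigl(sg_{s\mu}+m\,\partial(sh_{s\mu})\bigr)+\partial(sh_{s\mu})\Bigr).
\]
Dividing by $\mu_\alpha-k_\alpha$ and substituting $sh_{s\mu}=S^{-1}h_\mu$ gives
\[
g_\mu-S\,sg_{s\mu}=\tau_{a,\mu}\,\partial h_\mu.
\]
Take the inner product with $\partial h_\mu=-S\,s(\partial h_{s\mu})$. As $s$ is
unitary and $|S|=1$, we obtain
\begin{equation}\label{key}
(g_\mu,\partial h_\mu)+(g_{s\mu},\partial h_{s\mu})
=\tau_{a,\mu}\|\partial h_\mu\|^2.
\end{equation}
This holds whether or not $s\mu=\mu$. Summing over $\mu$ yields
\[
2\,\xi(Da^\vee)=\sum_{\mu\in W_0\lambda}
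\tau_{a,\mu}\|\partial_{Da^\vee}h_\mu\|^2\geq0\qquad\forall\,a\in I.
\]
By \eqref{bounded} we have $\xi=0$, and so $\partial_{Da^\vee}h_\mu=0$ for all
$a\in I$ and all $\mu$. The vectors $Da^\vee$ span $V$, hence all $h_\mu$ are
constant and $d=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{imaginary} and Propositions \ref{constant} and \ref{plane}, the
space $R_k(\lambda)$ is zero unless $\lambda$ is a regular solution of
\eqref{BAE} in $iV^*$. In that case it is spanned by $\psi_\lambda^k$, and
$\psi_\lambda^k(0)=1$. Since $0\in\overline{C_+}$, Proposition \ref{reduction}
turns this into the assertion of the theorem.
\end{proof}

\begin{rema}
The number $\tau_{a,\mu}$ is the derivative of the phase of the reflection
coefficient $S$ with respect to $-i\mu_\alpha$. Such a derivative measures the
delay of a scattered wave packet, as in Wigner \cite{W}. The same positive
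kernel $2k/(k^2+x^2)$ occurs in the Hessian of the master function. So the
source of positivity is the same as in \cite{IK} and \cite{EOS}, but here it is
used at each wall separately. It cannot be dispensed with: for
$\Sigma_0=\{\pm\alpha\}$ and $k_\alpha=-4$, the function $\alpha-\frac12$ lies
in $R_k(0)$.
\end{rema}


\end{document}
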